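\documentclass[11pt, oneside]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HP}{\mathsf P}
\newcommand{\HQ}{\mathsf Q}

\title{Periodic $q$-Whittaker measures and Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of He and Wheeler: after an independent shift, the first part of the periodic $q$-Whittaker measure has a law which is symmetric in $q$ and the winding fugacity $u$. This law is a sum over two partitions. Parseval's identity for Hall--Littlewood polynomials evaluates one sum and the Cauchy identity evaluates the other, which gives the symmetric contour integral formula directly. The argument needs no complementation identity, works for arbitrary specializations, and extends to Macdonald polynomials.
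\end{abstract}

\maketitle

\section{Introduction}
The $q$-Whittaker measure \cite{BC14} describes several positive temperature models in the KPZ class, while the periodic Schur measure \cite{B07} is a model of free fermions. Imamura, Mucciconi, and Sasamoto discovered that the first parts of these two random partitions have the same law up to an independent shift. They proved this by a bijection \cite{IMS23} and by comparing Fredholm determinants \cite{IMS24}.

Both measures are degenerations of the periodic $q$-Whittaker measure, itself a case of Koshida's periodic Macdonald measure \cite{K21}. He and Wheeler \cite{HW23} showed that the matching comes from a symmetry between the two parameters of this larger family. They later found a free boundary analogue \cite{HW25b}; see also \cite{HW25a}. The purpose of this paper is to prove the periodic symmetry, together with the contour integral formula behind it, in a few lines from classical facts about Hall--Littlewood polynomials.

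\subsection{Symmetry in \texorpdfstring{$q$ and $u$}{q and u}}
Fix $q,u\in[0,1)$. A \emph{specialization} is an algebra homomorphism $f\mapsto f(a)$ from the ring of symmetric functions to $\R$. It is \emph{positive} if $P_{\lambda/\mu}(a;q,0)\geq 0$ for all $\lambda,\mu$. For positive $a$ and $b$, the \emph{periodic $q$-Whittaker measure} is
\begin{equation}
\label{eq: measure}
    \PP_{q,u}(\lambda)=\frac{1}{\Phi(a,b;q,0,u)}\sum_\mu u^{|\mu|}P_{\lambda/\mu}(a;q,0)Q_{\lambda/\mu}(b;q,0),
\end{equation}
whenever the total mass $\Phi(a,b;q,0,u)$ of the sums is finite. Under $\PP_{q,u}$, let $\chi$ be independent of $\lambda$ and \emph{$q$-geometric}, that is, equal to $k\geq 0$ with probability $q^k(q;q)_\infty/(q;q)_k$.

\begin{theorem}[{\cite[Theorem 1.1]{HW23}}]
\label{thm: sym}
For every $n$, the probability $\PP_{q,u}(\lambda_1+\chi\leq n)$ is given by an expression in $a,b,q,u$ which is symmetric in $q$ and $u$. In particular, if $a$ and $b$ define both measures, then
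\begin{equation*}
    \PP_{q,u}(\lambda_1+\chi\leq n)=\PP_{u,q}(\lambda_1+\chi\leq n).
\end{equation*}
\end{theorem}

The expression is \eqref{eq: ratio} below. For finite alphabets it becomes the contour integral of \cite[Theorem 3.1]{HW23}, which we recover as Corollary \ref{cor: contour}. Taking $u=0$ gives the matching of Imamura, Mucciconi, and Sasamoto.

The proof in \cite{HW23} starts from an integral formula for skew Hall--Littlewood functions and derives from it a complementation identity for skew $q$-Whittaker polynomials. That identity is used to merge $a$ and $b^{-1}$ into one alphabet. The integral formula is then applied again, with a separate argument when $b$ is empty, and the Cauchy identity finishes the computation. We keep only this last step. What replaces the others is the observation that the weight contributed by the shift,
\begin{equation*}
    \frac{\PP_{q,u}(\chi\leq n-\lambda_1)}{(q;q)_\infty}=\frac{1}{(q;q)_{n-\lambda_1}},
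\end{equation*}
is the pairing of the Hall--Littlewood polynomials $P_{\lambda'}$ and $Q_{\lambda'}$ on the $n$-dimensional torus. The sum over $\lambda$ is therefore already an inner product, written in coordinates. Since no variables are inverted, the specializations can be arbitrary.

For $q=u=0$, our argument is the familiar proof by character orthogonality of Gessel's formula \cite{G90} in its unitary integral form; see \cite{BR01}. The same tools have been used in the opposite direction in gauge theory, to expand Molien integrals of quivers in Hall--Littlewood and skew Macdonald functions; see \cite{BDLTT18} and especially \cite[Appendix B.2]{CDZ21}. So the technique is not new, and our contribution is to show that it proves Theorem \ref{thm: sym} outright. The other main result of \cite{HW23}, a matching with a six vertex model, is independent of Theorem \ref{thm: sym} and is not treated here.

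\subsection{Organization}
Section \ref{sec: prelim} recalls the three classical facts that we use. Section \ref{sec: sym} proves Theorem \ref{thm: sym} and the contour integral formula. Section \ref{sec: mac}, which is not needed for these results, runs the same argument for Macdonald polynomials.

\subsection{Notation}
We write $(y;q)_k=\prod_{i=0}^{k-1}(1-q^iy)$ and $(y;q,u)_\infty=\prod_{i,j\geq0}(1-q^iu^jy)$. Throughout, $z=(z_1,\dotsc,z_n)$ and $z^{-1}=(z_1^{-1},\dotsc,z_n^{-1})$, and $dz$ is the Haar probability measure on the torus $\T^n=\{|z_1|=\dotsb=|z_n|=1\}$. For $n=0$ the torus is a point.

\section{Preliminaries}
\label{sec: prelim}
\subsection{Cauchy and Pieri identities}
Our conventions are those of \cite{M95}. Thus $\lambda'$ and $l(\lambda)$ are the conjugate and the length of $\lambda$, and $P_{\lambda/\mu}(x;q,t)$ and $Q_{\lambda/\mu}(x;q,t)$ are the skew Macdonald functions, which are homogeneous of degree $|\lambda/\mu|=|\lambda|-|\mu|$. The case $t=0$ gives the $q$-Whittaker functions. We abbreviate the Hall--Littlewood polynomials in $n$ variables by
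\begin{equation*}
    \HP_\nu(z)=P_\nu(z;0,q),\qquad \HQ_\nu(z)=Q_\nu(z;0,q).
\end{equation*}
They have real coefficients, they vanish when $l(\nu)>n$, and $\HQ_\nu$ is a positive multiple of $\HP_\nu$.

The \emph{Cauchy identity} \cite[III.4]{M95}, in the alphabets $uz$ and $z^{-1}$, reads
\begin{equation}
\label{eq: cauchy}
    \sum_\nu u^{|\nu|}\HP_\nu(z)\HQ_\nu(z^{-1})=\prod_{i,j=1}^n\frac{1-quz_i/z_j}{1-uz_i/z_j}.
\end{equation}
For $z\in\T^n$ the right side is analytic in $|u|<1$ and the left side is its Taylor series, so the identity holds numerically. For $u\in[0,1)$ its terms are nonnegative, being positive multiples of $u^{|\nu|}|\HP_\nu(z)|^2$.

Next let $e_k$ be the elementary symmetric functions, and set
\begin{equation*}
    E(x;z)=\prod_{i,j}(1+z_ix_j)=\sum_{d\geq0}E_d(x;z),\qquad
    E_d(x;z)=\sum_{k_1+\dotsb+k_n=d}\ \prod_{i=1}^n e_{k_i}(x)z_i^{k_i}.
\end{equation*}
For any specialization $a$, the polynomial $E_d(a;z)$ depends on neither $q$ nor $u$. The \emph{Pieri rules} state that
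\begin{equation}
\label{eq: pieri}
\begin{split}
    E_d(a;z)\HP_{\mu'}(z)&=\sum_{\lambda:\,|\lambda/\mu|=d}P_{\lambda/\mu}(a;q,0)\HP_{\lambda'}(z),\\
    E_d(b;z)\HQ_{\mu'}(z)&=\sum_{\lambda:\,|\lambda/\mu|=d}Q_{\lambda/\mu}(b;q,0)\HQ_{\lambda'}(z).
\end{split}
\end{equation}
They are the skew form of the dual Cauchy identity \cite[VI.5]{M95},
\begin{equation*}
    E(x;z)=\sum_\lambda P_\lambda(x;q,0)\HP_{\lambda'}(z)=\sum_\lambda Q_\lambda(x;q,0)\HQ_{\lambda'}(z).
\end{equation*}
Indeed, replace $x$ by a union $(x,y)$, so that the left side becomes $E(x;z)E(y;z)$. Apply the branching rule $P_\lambda(x,y)=\sum_\mu P_{\lambda/\mu}(x)P_\mu(y)$ of \cite[VI.7]{M95}, compare coefficients of $P_\mu(y;q,0)$, and take the part of degree $d$ in $x$. The same works for $Q$.

\subsection{Orthogonality}
Define a weight on $\T^n$, visibly symmetric in $q$ and $u$, by
\begin{equation}
\label{eq: weight}
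    w_{q,u}(z)=\frac{1}{n!}\prod_{i\neq j}(1-z_i/z_j)\prod_{i,j=1}^n\frac{1-quz_i/z_j}{(1-qz_i/z_j)(1-uz_i/z_j)}.
\end{equation}
At $u=0$ this is the Hall--Littlewood weight. The following relation is classical; see \cite[VI.9]{M95} or \cite[Theorem 3.1]{V12}. We include the standard triangularity proof for completeness.

\begin{lemma}
\label{lem: orth}
If $l(\rho),l(\nu)\leq n$, then
\begin{equation*}
    \int_{\T^n}\HP_\rho(z)\HQ_\nu(z^{-1})w_{q,0}(z)\,dz=\frac{\mathbf 1_{\rho=\nu}}{(q;q)_{n-l(\nu)}}.
\end{equation*}
\end{lemma}
\begin{proof}
Let $c(z)=\prod_{i<j}\frac{1-qz_j/z_i}{1-z_j/z_i}$. By the definitions of $\HQ_\nu$ in \cite[III.2]{M95} and of $w_{q,0}$,
\begin{equation*}
    \HQ_\nu(z)=\frac{(1-q)^n}{(q;q)_{n-l(\nu)}}\sum_{\sigma\in S_n}\sigma\bigl(z^\nu c(z)\bigr),\qquad
    w_{q,0}(z)=\frac{1}{n!(1-q)^nc(z)c(z^{-1})}.
\end{equation*}
The $n!$ terms contribute equally to the integral. Hence $(q;q)_{n-l(\nu)}$ times the integral is the coefficient of $z^\nu$ in $\HP_\rho(z)/c(z)$, where $1/c(z)$ is expanded as a power series in the $z_j/z_i$ with $i<j$. This series has constant term $1$, and its other terms lower exponents in the lexicographic order. The leading term of $\HP_\rho$ is $z^\rho$, so the coefficient is $1$ for $\nu=\rho$ and $0$ for $\nu>\rho$. The substitution $z\mapsto z^{-1}$ exchanges $\rho$ and $\nu$ up to a positive factor, which settles $\nu<\rho$.
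\end{proof}

\section{Symmetry of the periodic \texorpdfstring{$q$}{q}-Whittaker measure}
\label{sec: sym}
We first state an identity from which Theorem \ref{thm: sym} follows, and then the contour integral formula. Working in one degree $d$ at a time lets us treat all specializations together.

\begin{theorem}
\label{thm: identity}
For any specializations $a,b$, any $q,u\in[0,1)$, and any integers $n,d\geq0$,
\begin{equation}
\label{eq: identity}
    \sum_{\mu}u^{|\mu|}\sum_{\substack{\lambda:\,\lambda_1\leq n\\|\lambda/\mu|=d}}\frac{P_{\lambda/\mu}(a;q,0)Q_{\lambda/\mu}(b;q,0)}{(q;q)_{n-\lambda_1}}
    =\int_{\T^n}E_d(a;z)E_d(b;z^{-1})w_{q,u}(z)\,dz.
\end{equation}
\end{theorem}

\begin{corollary}[{\cite[Theorem 3.1]{HW23}}]
\label{cor: contour}
Let $a=(a_1,\dotsc,a_M)$ and $b=(b_1,\dotsc,b_N)$ be nonnegative with $a_ib_j<1$, and let $C$ be any positively oriented circle centered at $0$. Then
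\begin{multline*}
    \PP_{q,u}(\lambda_1+\chi\leq n)=(q;q)_\infty(u;u)_\infty\prod_{i,j}(a_ib_j;q,u)_\infty\\
    \times\oint_C\frac{dz_1}{2\pi\mathrm{i}z_1}\dotsm\oint_C\frac{dz_n}{2\pi\mathrm{i}z_n}\prod_{i,j}(1+a_j/z_i)\prod_{i,j}(1+b_jz_i)\,w_{q,u}(z).
\end{multline*}
\end{corollary}
To obtain the form printed in \cite{HW23}, write $1+b_jz_i=b_jz_i(1+z_i^{-1}b_j^{-1})$ and move the factor $1/n!$ and the $i=j$ factors of \eqref{eq: weight} outside the integral.

\subsection{Parseval's identity}
\begin{proof}[Proof of Theorem \ref{thm: identity}]
Fix $\mu$. Multiply the first line of \eqref{eq: pieri} at $z$ by the second line at $z^{-1}$, and integrate against $w_{q,0}$. The sums are finite and $l(\lambda')=\lambda_1$, so Lemma \ref{lem: orth} gives
\begin{equation*}
    \sum_{\substack{\lambda:\,\lambda_1\leq n\\|\lambda/\mu|=d}}\frac{P_{\lambda/\mu}(a;q,0)Q_{\lambda/\mu}(b;q,0)}{(q;q)_{n-\lambda_1}}
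    =\int_{\T^n}E_d(a;z)E_d(b;z^{-1})\,\HP_{\mu'}(z)\HQ_{\mu'}(z^{-1})\,w_{q,0}(z)\,dz.
\end{equation*}
Now multiply by $u^{|\mu|}$ and sum over $\mu$. By \eqref{eq: cauchy} and \eqref{eq: weight},
\begin{equation*}
    \sum_\mu u^{|\mu|}\HP_{\mu'}(z)\HQ_{\mu'}(z^{-1})\,w_{q,0}(z)=w_{q,u}(z).
\end{equation*}
This series has nonnegative terms and a bounded sum, so dominated convergence lets us take it inside the integral.
\end{proof}

\subsection{The distribution function}
\begin{proof}[Proof of Theorem \ref{thm: sym}]
We may assume $n\geq0$. Let $F_n(q,u)$ be the sum over $d\geq 0$ of the right side of \eqref{eq: identity}. It is symmetric in $q$ and $u$ because $w_{q,u}$ is. The probabilities of $\chi$ telescope to $\PP_{q,u}(\chi\leq k)=(q;q)_\infty/(q;q)_k$. All terms in \eqref{eq: measure} are nonnegative, so we may group them by $d=|\lambda/\mu|$, and Theorem \ref{thm: identity} gives
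\begin{equation}
\label{eq: cdf}
    \PP_{q,u}(\lambda_1+\chi\leq n)=\frac{(q;q)_\infty}{\Phi(a,b;q,0,u)}F_n(q,u).
\end{equation}
The left side tends to $1$ as $n\to\infty$. Therefore
\begin{equation}
\label{eq: ratio}
    \PP_{q,u}(\lambda_1+\chi\leq n)=\frac{F_n(q,u)}{\lim_{m\to\infty}F_m(q,u)},
\end{equation}
which is symmetric in $q$ and $u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: contour}]
The weight $w_{q,u}$ is unchanged when all the $z_i$ are inverted or multiplied by a common constant. So the integral of $E_d(a;z^{-1})E_{d'}(b;z)w_{q,u}(z)$ over $C^n$ vanishes for $d\neq d'$, and for $d=d'$ it equals the right side of \eqref{eq: identity}. The integral in the corollary is thus $F_n(q,u)$. It remains to insert into \eqref{eq: cdf} the known normalization \cite{K21},
\begin{equation*}
    \Phi(a,b;q,0,u)^{-1}=(u;u)_\infty\prod_{i,j}(a_ib_j;q,u)_\infty.\qedhere
\end{equation*}
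\end{proof}

\begin{remark}
In terms of the power sums $p_k$,
\begin{equation*}
    w_{q,u}(z)=\frac{1}{n!}\prod_{i<j}|z_i-z_j|^2\exp\sum_{k\geq1}\frac{q^k+u^k(1-q^k)}{k}|p_k(z)|^2.
\end{equation*}
The term $q^k$ comes from the sum over $\lambda$, and $u^k(1-q^k)$ from the sum over $\mu$. The symmetry comes down to the fact that these add up to $1-(1-q^k)(1-u^k)$.
\end{remark}

\section{Symmetry for Macdonald polynomials}
\label{sec: mac}
The three facts of Section \ref{sec: prelim} have Macdonald analogues, and so Theorem \ref{thm: identity} has one too. Let $q,t,u\in[0,1)$. For a specialization $a$, define $a^{(t)}$ by $p_k(a^{(t)})=p_k(a)/(1-t^k)$, and let $G_d(a;z)$ be the part of degree $d$ in $z$ of $\exp\sum_{k\geq1}\frac{p_k(a)p_k(z)}{k(1-q^k)}$. Set
\begin{align*}
    K_n(\lambda)&=\mathbf 1_{l(\lambda)\leq n}\prod_{i=1}^n\frac{(q^{\lambda_i+1}t^{n-i};q)_\infty}{(q^{\lambda_i}t^{n-i+1};q)_\infty},\\
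    W_{t,u}(z)&=\frac{(q;q)_\infty^n}{n!}\prod_{i\neq j}(z_i/z_j;q)_\infty\prod_{i,j=1}^n\frac{(tuz_i/z_j;q)_\infty}{(tz_i/z_j;q)_\infty(uz_i/z_j;q)_\infty}.
\end{align*}
Integrals of the following kind are expanded in \cite[Appendix B.2]{CDZ21}. We record the identity for the symmetry it implies.

\begin{theorem}
\label{thm: mac}
For any specializations $a,b$ and any integers $n,d\geq0$,
\begin{equation*}
    \sum_\mu u^{|\mu|}\sum_{\lambda:\,|\lambda/\mu|=d}K_n(\lambda)P_{\lambda/\mu}(a^{(t)};q,t)Q_{\lambda/\mu}(b^{(t)};q,t)
    =\int_{\T^n}G_d(a;z)G_d(b;z^{-1})W_{t,u}(z)\,dz.
\end{equation*}
In particular, the left side is symmetric in $t$ and $u$.
\end{theorem}
\begin{proof}
All Macdonald functions here have parameters $(q,t)$. The Cauchy identity \cite[VI.4]{M95} is
\begin{equation*}
    \sum_\lambda P_\lambda(x)Q_\lambda(z)=\prod_{i,j}\frac{(tx_jz_i;q)_\infty}{(x_jz_i;q)_\infty}=\exp\sum_{k\geq1}\frac{1-t^k}{1-q^k}\frac{p_k(x)p_k(z)}{k}.
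\end{equation*}
As in \eqref{eq: pieri}, together with the branching rule it gives
\begin{align*}
    G_d(a;z)Q_\mu(z)&=\sum_{\lambda:\,|\lambda/\mu|=d}P_{\lambda/\mu}(a^{(t)})Q_\lambda(z),\\
    G_d(b;z)P_\mu(z)&=\sum_{\lambda:\,|\lambda/\mu|=d}Q_{\lambda/\mu}(b^{(t)})P_\lambda(z).
\end{align*}
Macdonald's orthogonality relation and norm formula \cite[VI.9, (9.5) and Example 1(d)]{M95} can be written as
\begin{equation*}
    \int_{\T^n}Q_\lambda(z)P_\nu(z^{-1})W_{t,0}(z)\,dz=\mathbf 1_{\lambda=\nu}K_n(\lambda).
\end{equation*}
So the inner sum in the theorem is the integral of $G_d(a;z)G_d(b;z^{-1})Q_\mu(z)P_\mu(z^{-1})W_{t,0}(z)$. By the Cauchy identity, $\sum_\mu u^{|\mu|}Q_\mu(z)P_\mu(z^{-1})W_{t,0}(z)=W_{t,u}(z)$. The terms are again nonnegative, so we may sum under the integral.
\end{proof}

\begin{remark}
At $q=0$ we have $W_{t,u}=w_{t,u}$ and $K_n(\lambda)=\mathbf 1_{l(\lambda)\leq n}/(t;t)_{n-l(\lambda)}$. Take $a^{(t)}$ and $b^{(t)}$ to be finite alphabets $x$ and $y$ with entries in $(0,1)$, and sum over $d$. For $\lambda$ drawn from the periodic Hall--Littlewood measure, with normalization $\Phi(x,y;0,t,u)$, and an independent $t$-geometric $\chi$, this gives
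\begin{equation*}
    \PP(l(\lambda)+\chi\leq n)=\frac{(t;t)_\infty}{\Phi(x,y;0,t,u)}\int_{\T^n}\prod_{i,j}\frac{1-tx_j/z_i}{1-x_j/z_i}\prod_{i,j}\frac{1-ty_jz_i}{1-y_jz_i}\,w_{t,u}(z)\,dz.
\end{equation*}
This is the formula of \cite[Corollary 3.2]{HW23}, with contours that enclose the $x_j$ and exclude the $y_j^{-1}$.
\end{remark}

\end{document}
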